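\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage[sort,numbers]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\dtw}{dtw}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Exact Dynamic Time Warping on Run-Length Encoded\\ Time Series via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) compares two time series by aligning them at minimum cost.
For run-length encoded inputs, the DTW matrix splits into blocks of constant local cost.
Froese, Jain, Rymar, and Weller proved that the DTW distance can then be computed in $O(\kappa)$ time, where $\kappa$ counts the entries in which a block boundary meets a diagonal through a block corner.
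This bound is at most cubic in the number of runs.

We give a short, self-contained proof of their theorem.
The algorithm keeps a single array and updates it with three loops per block.
It is correct because the array of all boundary values stays concave between consecutive block diagonals, so the values in between are never needed.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW)~\cite{SC78} is a standard way to compare time series that may progress at different speeds.
For series of lengths $m$ and $n$, the textbook dynamic program takes $O(mn)$ time, and a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis~\cite{ABW15,BK15}.
One can do much better if the series consist of few constant segments (\emph{runs}), say $k$ and $\ell$.
Each pair of runs then forms a \emph{block} of the DTW matrix in which the local cost is constant.
The following algorithms use this structure (see also Table~\ref{tab:algs}).

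\begin{itemize}
\item Computing only the block boundaries takes $O(kn+\ell m)$ time~\cite{FJRW23}.
The same idea was used earlier for edit distance~\cite{BC95}.

\item Froese, Jain, Rymar, and Weller~\cite{FJRW23} compute only the $\kappa$ boundary entries that lie on \emph{block diagonals}, that is, on diagonals through block corners.
This takes $O(\kappa)$ time, where $k\ell\le\kappa\in O(k^2\ell+k\ell^2)$.
Their proof repeatedly shifts pieces of an optimal warping path and counts how the number of steps changes in each block crossed.
A strengthened form of this argument lets their algorithm insert diagonals one at a time and trace each of them back recursively through earlier blocks.

\item Xi and Kuszmaul~\cite{XK22} obtain a $(1+\epsilon)$-approximation in $\tilde O(k\ell/\epsilon^3)$ time for polynomially bounded integer costs.\footnote{The $\tilde O$-notation hides polylogarithmic factors. As in~\cite{FJRW23}, we count each arithmetic operation as one step and each number as one memory cell.}

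\item Boneh, Golan, Mozes, and Weimann~\cite{BGMW24} compute the exact distance in $\tilde O(k\ell)$ time.
Following work on edit distance~\cite{CC13,CGKMU19}, they represent the boundary values as a piecewise linear function, which they maintain in an intricate lazy data structure.
This is the best known worst-case bound.
It does not imply the $O(\kappa)$ bound, since $\kappa$ can be as small as~$k\ell$.
\end{itemize}

\begin{table}[t]
\centering
\caption{Exact DTW algorithms for series of lengths $m,n$ with $k,\ell$ runs.}
\label{tab:algs}
\begin{tabular}{lll}
\toprule
Algorithm & Running Time & Main Tool\\
\midrule
Block boundaries~\cite{FJRW23} & $O(kn+\ell m)$ & dynamic programming\\
Froese et al.~\cite{FJRW23} & $O(\kappa)$ & path shifting, recursive tracing\\
Boneh et al.~\cite{BGMW24} & $\tilde O(k\ell)$ & lazy range data structure\\
This paper & $O(\kappa)$ & concavity of one array\\
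\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Contributions.}
We give a simpler proof of the main theorem of Froese et al.\ (Theorem~\ref{thm:kappa} below).
We write the boundary dynamic program as a short program on an array indexed by diagonals, and we show that \emph{the same program} remains correct when all cells except those of block diagonals are deleted.
The reason is that the array is concave between consecutive block diagonals, and a concave function on an interval is smallest at an endpoint (Lemma~\ref{lem:concave}).
This invariant replaces the shifting argument and its strengthened form.
The recursive tracing also disappears, because all block diagonals can be sorted in advance within the time bound.
As a by-product, the algorithm needs only $O(k\ell)$ space, whereas the original one stores all $\kappa$ entries.

Several ingredients come from earlier work, although we prove everything that we use.
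Block diagonals, their storage in a sorted list, and Observation~\ref{obs:regular} are from~\cite{FJRW23}.
The array indexed by diagonals, updated by a piecewise linear addition and two sweeps, is a variant of the frontier of~\cite[Section~2]{BGMW24}.
What we add is the concavity invariant and the resulting proof.
The invariant can be seen as a counterpart, for optimal costs, of the fact from~\cite{FJRW23} that the cost of a single path changes linearly under shifting.

\section{Preliminaries}

\paragraph*{Notation.}
We write $[s,t]$ for the set of integers $d$ with $s\le d\le t$, and $[n]$ for $[1,n]$.
The \emph{entry} $(p,q)$ lies in row $p$ and column $q$.
Its \emph{offset} is $q-p$, and \emph{diagonal}~$d$ consists of the entries of offset~$d$, ordered by row.

\paragraph*{Time Series.}
A time series $x=(x_1,\ldots,x_m)$ has rational elements.
Its \emph{run-length encoding} $\tilde x=((\tilde x_1,m_1),\ldots,(\tilde x_k,m_k))$ states that $x$ consists of $m_1\ge1$ copies of $\tilde x_1$, followed by $m_2\ge1$ copies of $\tilde x_2$, and so on.
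The second series is $y=(y_1,\ldots,y_n)$, with encoding $\tilde y=((\tilde y_1,n_1),\ldots,(\tilde y_\ell,n_\ell))$.

\paragraph*{Dynamic Time Warping.}
A \emph{path} is a sequence of entries in which each step is \emph{horizontal}~$(0,1)$, \emph{vertical}~$(1,0)$, or \emph{diagonal}~$(1,1)$.

\begin{definition}
A \emph{warping path} is a path from $(1,1)$ to $(m,n)$.
Its \emph{cost} is the sum of the \emph{local costs} $(x_p-y_q)^2$ of its entries $(p,q)$.
The distance $\dtw(x,y)$ is the square root of the minimum cost of a warping path.
\end{definition}

\paragraph*{Concavity.}
A function $f$ from integers to $\mathbb{Q}\cup\{\infty\}$ is \emph{concave at~$d$} if $f(d-1)+f(d+1)\le 2f(d)$.
In particular, this holds whenever $f(d)=\infty$.
We use two standard facts.
\begin{itemize}
\item[(C1)] If two functions are concave at $d$, then so are their sum and their minimum.
\item[(C2)] If $f$ is concave at every $d$ with $s<d<t$, then its minimum on $[s,t]$ is attained at $s$ or $t$.
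\end{itemize}
For the minimum in (C1), use the inequality of the function that is smaller at $d$.
If (C2) failed, then $f$ would not be concave at its leftmost minimizer.

\section{The Algorithm}

Let $a_i:=m_1+\dots+m_i$ and $b_j:=n_1+\dots+n_j$, with $a_0=b_0=0$.
For $i\in[k]$ and $j\in[\ell]$, all entries of the \emph{block} $B_{i,j}:=[a_{i-1}+1,a_i]\times[b_{j-1}+1,b_j]$ have local cost $(\tilde x_i-\tilde y_j)^2$.
The \emph{boundaries} are the rows $a_1,\ldots,a_k$ and the columns $b_1,\ldots,b_\ell$.
The \emph{block diagonals} are the diagonals whose offsets belong to
\[
S:=\{0\}\cup\{b_j-a_i\mid i\in[k],\ j\in[\ell]\}.
\]
An \emph{intersection} is an entry of $[m]\times[n]$ that lies on a boundary and on a block diagonal, and $\kappa$ is the number of intersections.
Every corner $(a_i,b_j)$ is an intersection, so $\kappa\ge k\ell$.

Call a path \emph{regular} if its horizontal steps lie in boundary rows and its vertical steps lie in boundary columns.
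For $z\in[0,m]\times[0,n]$, let $E[z]$ be the minimum cost of a regular path from $(0,0)$ to $z$, where $(0,0)$ itself costs nothing, and let $E[z]=\infty$ if there is no such path.
A regular path can leave $(0,0)$ only towards $(1,1)$.
Hence $E[0,0]=0$, and $E$ is infinite on the rest of row~$0$ and column~$0$.

\begin{observation}\label{obs:regular}
$E[m,n]=\dtw(x,y)^2$.
\end{observation}

\begin{proof}
We need an optimal warping path that is regular.
Take an optimal one with the fewest entries and, subject to this, the largest sum of coordinates.
Suppose that it has a horizontal step in a non-boundary row~$p$, so that $p<m$ and $x_p=x_{p+1}$.
Let $(p,q)$ be its last entry in this row, which is preceded by $(p,q-1)$.
If the next entry is $(p+1,q)$, then delete $(p,q)$.
If it is $(p+1,q+1)$, then replace $(p,q)$ by $(p+1,q)$.
Neither change increases the cost, which contradicts our choice.
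Vertical steps are symmetric.
\end{proof}

Algorithm~\ref{alg:main} keeps one value for each offset in a set~$T$.
We call its execution with $T=\Z$ the \emph{dense run} and its execution with $T=S$ the \emph{sparse run}.
The sparse run is the actual algorithm, and the dense run serves only for the analysis.
Note that $\lambda<\mu<\rho$ and $\mu\in S$ in every iteration.

\begin{algorithm}[t]
\caption{DTW from run-length encodings, using the diagonals in $T$.}
\label{alg:main}
\DontPrintSemicolon
$F[0]\gets0$, and $F[d]\gets\infty$ for all other $d\in T$\;
\ForEach{$(i,j)\in[k]\times[\ell]$ \textup{in lexicographic order}}{
  $\lambda\gets b_{j-1}-a_i$,\quad $\mu\gets b_j-a_i$,\quad $\rho\gets b_j-a_{i-1}$,\quad $c\gets(\tilde x_i-\tilde y_j)^2$\;
  \ForEach(\tcp*[f]{diagonal steps}){$d\in T\cap[\lambda,\rho]$}{
    $F[d]\gets F[d]+c\cdot g(d)$, where $g(d):=\min(d-\lambda,\ \rho-d,\ m_i,\ n_j)$\nllabel{ln:add}\;
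  }
  \ForEach(\tcp*[f]{horizontal sweep}){\textup{consecutive} $s<t$ \textup{in} $T\cap[\lambda,\mu]$\textup{, increasing}}{
    $F[t]\gets\min(F[t],\ F[s]+c\cdot(t-s))$\nllabel{ln:hor}\;
  }
  \ForEach(\tcp*[f]{vertical sweep}){\textup{consecutive} $s>t$ \textup{in} $T\cap[\mu,\rho]$\textup{, decreasing}}{
    $F[t]\gets\min(F[t],\ F[s]+c\cdot(s-t))$\nllabel{ln:ver}\;
  }
}
\Return{$\sqrt{F[n-m]}$}\;
\end{algorithm}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.62]
  \fill[black!15] (0,3) rectangle (7,4);
  \fill[black!15] (6,0) rectangle (7,4);
  \draw[help lines] (0,0) grid (7,4);
  \draw[line width=1pt] (0,0) rectangle (7,4);
  \draw[dashed] (-1,3) rectangle (0,4);
  \draw[dashed] (6,-1) rectangle (7,0);
  \draw[dashed] (0,-1) rectangle (1,0);
  \node at (-0.5,3.5) {$z_\lambda$};
  \node at (6.5,3.5) {$z_\mu$};
  \node at (6.5,-0.5) {$z_\rho$};
  \node at (4.5,3.5) {$z_d$};
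  \draw[->,line width=1pt] (0.5,-0.5) -- (4.2,3.2);
  \draw[->,line width=1pt] (-0.5,4.4) -- node[above] {\small horizontal sweep} (6.5,4.4);
  \draw[->,line width=1pt] (7.4,-0.5) -- node[right] {\small vertical sweep} (7.4,3.5);
\end{tikzpicture}
\caption{One iteration, with rows numbered from bottom to top. The value on diagonal~$d$ is first carried through the $g(d)$ entries of the block. Two sweeps then move along the boundary (gray) towards the corner~$z_\mu$.}
\label{fig:block}
\end{figure}

The dense run is just the dynamic program on block boundaries.
To state this, call an entry \emph{finished} if it lies in row~$0$, in column~$0$, or in a block whose iteration is complete.

\begin{lemma}\label{lem:dense}
Before and after each iteration of the dense run, and for each $d\in[-m,n]$, the value $F[d]$ is the $E$-value of the last finished entry on diagonal~$d$.
\end{lemma}

\begin{proof}
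This holds initially.
Consider the iteration for $B=B_{i,j}$ (see Figure~\ref{fig:block}).
For $d\in[\lambda,\rho]$, let $z_d:=(a_i,a_i+d)$ if $d\le\mu$, and $z_d:=(b_j-d,b_j)$ if $d\ge\mu$.
The entries $z_\lambda=(a_i,b_{j-1})$ and $z_\rho=(a_{i-1},b_j)$ are already the last finished ones on their diagonals, so $F[\lambda]=E[z_\lambda]$ and $F[\rho]=E[z_\rho]$.

Only the diagonals $d$ with $\lambda<d<\rho$ meet $B$, and only their values can change.
Such a diagonal meets $B$ in the rows $p$ with $\max(a_{i-1},b_{j-1}-d)<p\le\min(a_i,b_j-d)$.
These are $g(d)$ entries, and they directly follow the last finished entry.
The last of them is $z_d$.
The others lie on no boundary, so a regular path can enter them only diagonally.
Distinguishing the last step of a regular path to $z_d$, we obtain
\[
E[z_d]=\min\begin{cases}
F[d]+c\cdot g(d),\\
E[z_{d-1}]+c&\text{if }d\le\mu,\\
E[z_{d+1}]+c&\text{if }d\ge\mu,
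\end{cases}
\]
where $F[d]$ is the value before the iteration.
Lines~\ref{ln:add}, \ref{ln:hor}, and~\ref{ln:ver} evaluate this recurrence, so the iteration ends with $F[d]=E[z_d]$.
\end{proof}

We now come to the main step, which shows that the cells outside $S$ can be dropped.

\begin{lemma}\label{lem:concave}
The dense run and the sparse run end with the same value $F[d]$ for every $d\in S$.
\end{lemma}

\begin{proof}
Let $F$ denote the array of the dense run.
We follow both runs side by side and show that they agree on $S$ and that
\begin{equation}\tag{$*$}\label{eq:inv}
F\text{ is concave at every }d\in\Z\setminus S.
\end{equation}
Both claims hold initially, since $F$ is infinite outside $S$.
Now consider an iteration.
If $\lambda\notin S$, then $j=1$, and Lemma~\ref{lem:dense} gives $F[\lambda]=E[a_i,0]=\infty$.
Likewise, if $\rho\notin S$, then $i=1$ and $F[\rho]=E[0,b_j]=\infty$.

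\emph{Diagonal steps.}
Both runs add the same amounts on $S$.
On $[\lambda,\rho]$, the function $g$ is a minimum of affine functions, and it vanishes at both ends.
Extended by zero, it is therefore concave at all integers other than $\lambda$ and $\rho$.
Each of these two belongs to $S$ or has value~$\infty$.
Thus \eqref{eq:inv} is preserved by~(C1).

\emph{Sweeps.}
We treat the horizontal sweep, as the vertical one is its mirror image.
Cut $[\lambda,\mu]$ at the elements of $S$ and consider the resulting pieces $[s,t]$ from left to right.
Each has $t\in S$ and no element of $S$ strictly between $s$ and~$t$.
Let $F$ and $F'$ be the array before and after the dense sweep moves from $s$ to $t$.
For every $d\in[s,t]$, we have
\begin{equation}\label{eq:sweep}
F'[d]=\min_{e\in[s,d]}\bigl(F[e]+c\cdot(d-e)\bigr)=\min\bigl(F[d],\ F[s]+c\cdot(d-s)\bigr).
\end{equation}
The first equality unrolls Line~\ref{ln:hor}.
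The second is (C2), since by \eqref{eq:inv} the minimized function is concave at every $e$ with $s<e<d$.

If $s\notin S$, then $s=\lambda$ and $F[s]=\infty$, so $F'=F$, and the sparse run makes no update for this piece.
If $s\in S$, then \eqref{eq:sweep} for $d=t$ is exactly the update of the sparse run.
So the runs still agree on~$S$.
Finally, \eqref{eq:sweep} and (C1) show that $F'$ is concave at every $d$ with $s<d<t$.
Every other $d\notin S$ keeps its value while the values of its neighbors do not increase, so $F'$ is concave there as well.
\end{proof}

It remains to bound the running time.

\begin{theorem}\label{thm:kappa}
Given $\tilde x$ and $\tilde y$, one can compute $\dtw(x,y)$ in $O(\kappa)$ time and $O(k\ell)$ space.
\end{theorem}

\begin{proof}
Since $n-m=b_\ell-a_k\in S$, the sparse run returns $\sqrt{E[m,n]}=\dtw(x,y)$ by Lemma~\ref{lem:concave}, Lemma~\ref{lem:dense}, and Observation~\ref{obs:regular}.

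We store $S$ and the values $F[d]$ in a sorted doubly linked list.
To build it, start with the list~$(0)$.
For $i=1,\ldots,k$, merge in the increasing sequence $b_1-a_i,\ldots,b_\ell-a_i$ without creating duplicates, scanning from the head of the list and stopping once $b_\ell-a_i$ is placed.
For each $(i,j)$, keep a pointer to the node of $b_j-a_i$.
Every offset $d$ passed in round $i$ satisfies $-a_i<d\le n-a_i$, so it can be charged to the intersection $(a_i,a_i+d)$.
Building the list thus takes $O(\kappa+k\ell)=O(\kappa)$ time.

In the iteration for $B_{i,j}$, we find $S\cap[\lambda,\rho]$ by walking in both directions from the node of~$\mu$.
The iteration therefore takes time proportional to the size of this set.
Each of its elements $d\ne\lambda,\rho$ can be charged to the intersection $z_d\in B_{i,j}$.
The blocks are disjoint, so these sizes sum to at most $\kappa+2k\ell\le3\kappa$.
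The list and the pointers occupy $O(k\ell)$ space.
\end{proof}

A diagonal meets each boundary at most once, and the boundaries contain at most $kn+\ell m$ entries.
Hence we recover the bound $O(\min(k^2\ell+k\ell^2,\ kn+\ell m))$ of~\cite{FJRW23}.
Their structural lemma also follows.
By induction, every finite value of the sparse run is the cost of a path that uses only boundaries and block diagonals, so some optimal warping path has this form.

\section{Conclusion}

The $O(\kappa)$ bound for DTW on run-length encoded time series follows from one invariant.
Taking minima can create kinks of the boundary values away from the block diagonals, but all such kinks are concave, and so they never have to be located.
The proof uses only that the local cost is a nonnegative function of the two aligned values, so it applies to every such function that can be evaluated in constant time.

We have not evaluated the algorithm experimentally, and we do not improve the worst-case bound of~\cite{BGMW24}.
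It would be interesting to know whether concavity also simplifies that result, since it confines all updates to a set of at most $k\ell+1$ positions known in advance.

\begin{thebibliography}{9}

\bibitem{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
\newblock Tight hardness results for {LCS} and other sequence similarity measures.
\newblock In \emph{Proceedings of FOCS~'15}, pages 59--78, 2015.

\bibitem{BGMW24}
I.~Boneh, S.~Golan, S.~Mozes, and O.~Weimann.
\newblock \~{O}ptimal dynamic time warping on run-length encoded strings.
\newblock In \emph{Proceedings of ICALP~'24}, volume 297 of \emph{LIPIcs}, pages 30:1--30:17, 2024.
\newblock Section numbers refer to arXiv:2302.06252.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
\newblock Quadratic conditional lower bounds for string problems and dynamic time warping.
\newblock In \emph{Proceedings of FOCS~'15}, pages 79--97, 2015.

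\bibitem{BC95}
H.~Bunke and J.~Csirik.
\newblock An improved algorithm for computing the edit distance of run-length coded strings.
\newblock \emph{Information Processing Letters}, 54(2):93--96, 1995.

\bibitem{CC13}
K.~Chen and K.~Chao.
\newblock A fully compressed algorithm for computing the edit distance of run-length encoded strings.
\newblock \emph{Algorithmica}, 65(2):354--370, 2013.

\bibitem{CGKMU19}
R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin, and P.~Uzna\'nski.
\newblock {RLE} edit distance in near optimal time.
\newblock In \emph{Proceedings of MFCS~'19}, volume 138 of \emph{LIPIcs}, pages 66:1--66:13, 2019.

\bibitem{FJRW23}
V.~Froese, B.~Jain, M.~Rymar, and M.~Weller.
\newblock Fast exact dynamic time warping on run-length encoded time series.
\newblock \emph{Algorithmica}, 85:492--508, 2023.
\newblock We refer to the version arXiv:1903.03003.

\bibitem{SC78}
H.~Sakoe and S.~Chiba.
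\newblock Dynamic programming algorithm optimization for spoken word recognition.
\newblock \emph{IEEE Transactions on Acoustics, Speech, and Signal Processing}, 26(1):43--49, 1978.

\bibitem{XK22}
Z.~Xi and W.~Kuszmaul.
\newblock Approximating dynamic time warping distance between run-length encoded strings.
\newblock In \emph{Proceedings of ESA~'22}, \emph{LIPIcs}, article~90, 2022.

\end{thebibliography}

\end{document}
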